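# The regret of multi-product dynamic pricing with limited supply

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller with $B$ units of each of $d$ products posts item prices to buyers with arbitrary i.i.d. valuations. Badanidiyuru, Kleinberg and Slivkins solved this problem for $d=1$ and left $d\ge2$ open. We show that the minimax regret is $B^{1-\tilde\Theta(1/d)}$. A uniform price grid always gives sublinear regret, and its curse of dimensionality is unavoidable. The curse disappears if buyers have unit demand or if the seller may price bundles: the regret is then $\tilde O(B^{3/4})$ for every $d$. For unit demand, no smaller exponent works in all dimensions. Our technique also answers a recent question of Castiglioni, Lunghi and Marchesi on multilateral trade.

## 1. Introduction

### Model

There are $d$ products with $B$ units each, and $T\ge B$ buyers who arrive in turn. Each buyer has a valuation $v:2^{[d]}\to\mathbb R$ drawn independently from an unknown distribution. We assume only that $v(\emptyset)=0$ and that all marginal values lie in $[0,1)$.

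The seller posts $p\in[0,1]^d$. The buyer purchases a bundle $A$ maximizing $v(A)-p(A)$, where $p(A)=\sum_{i\in A}p_i$. Her tie-breaking rule is arbitrary and is part of her type. The seller observes $A$. Price $1$ withholds a product, and sold-out products must be withheld.

Let OPT be the expected revenue of the best dynamic policy that knows the distribution. Regret is OPT minus the algorithm's expected revenue, and $\mathrm{Reg}_d(B,T)$ is its minimax value. We write $\mathrm{Reg}^{\rm unit}_d(B,T)$ for the case of *unit-demand* buyers, who have arbitrarily correlated values $v_1,\dots,v_d$ and buy at most one product.

Throughout, $d$ is fixed. Constants in $O$, $\lesssim$ and $\asymp$ may depend on $d$, and tildes also hide powers of $\log T$.

### Previous results

For $d=1$ the minimax regret is $\tilde\Theta(B^{2/3})$. The upper bound is from *Bandits with Knapsacks* [1], and the lower bound is from [2], building on [3].

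For $d\ge2$, [1] bounds regret only against a given finite set of price vectors. Bounding the discretization error is posed there as an open problem, and again in [4, §10.4.3]. Guarantees against all prices have needed assumptions on demand. With inventory proportional to $T$, the known rates include $\tilde O(T^{(d+2)/(d+3)})$ under Lipschitz and regularity conditions [5], and $\tilde O(\sqrt T)$ under smoothness and concavity [6].

To my knowledge, the best lower bound in our model was the one-product bound $B^{2/3}$. Dimension-dependent lower bounds are known for contract design [7, 8], but there the agent's action set can be arbitrarily large. Our buyer chooses among $2^d$ fixed bundles.

Recent work suggests that such fixed geometry might remove the curse of dimensionality. In *multilateral trade*, a learner posts $p\in[0,1]^d$, observes only the bit $\mathbf 1\{v\ge p\}$ for an i.i.d. $v\in[0,1]^d$, and earns $g(p)\mathbf 1\{v\ge p\}$ for a known Lipschitz $g$. Castiglioni, Lunghi and Marchesi obtain regret $\tilde O(T^{3/4})$ for every $d$ [9] and $\tilde O(T^{7/10})$ for $d=2$ [10]. For the profit objective with $d=2$ they obtain $\tilde O(T^{2/3})$, and they ask whether this rate holds in all dimensions [11].

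### New results

Put $\kappa_d=3\lceil\log_2d\rceil+4$. The lower bounds in the first two theorems hold for all $T\ge B\ge B_0(d)$. This includes $B=T$, where supply never binds.

**Theorem 1 (arbitrary valuations).** For every $d\ge2$,
$$B^{\,1-\frac{\kappa_d}{d+2\kappa_d}}\ \lesssim\ \mathrm{Reg}_d(B,T)\ \le\ \tilde O\big(B^{\,1-\frac1{d+2}}\big).$$

**Theorem 2 (unit demand).** For every $d$, $\mathrm{Reg}^{\rm unit}_d(B,T)\le\tilde O(B^{3/4})$. For all sufficiently large $d$, with $n=\lfloor\log_2d\rfloor$,
$$\mathrm{Reg}^{\rm unit}_d(B,T)\gtrsim B^{\frac34-\frac{3\kappa_n+5}{2n}}.$$

The upper bound in Theorem 2 also holds for arbitrary valuations if both the seller and the benchmark may price every bundle separately. So for $d\ge45$, learning $d$ item prices has a strictly worse regret exponent than learning $2^d-1$ bundle prices.

**Theorem 3 (multilateral trade).** For the profit objective $g(p)=\sum_ip_i$ and $d\ge4$, the minimax regret is $\tilde\Omega(T^{(3d-5)/(4d-6)})$. For a suitable Lipschitz $g$ and $d\ge3$, it is $\tilde\Omega(T^{(3d-4)/(4d-5)})$.

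Both exponents exceed $2/3$ and tend to $3/4$. This answers the question of [11] negatively.

Theorem 1 determines the distance of the exponent from $1$ up to a factor of order $\log d$. The exact exponents for small $d\ge2$ remain open, and I do not track how the constants depend on $d$. The main new construction is Proposition 7.

## 2. Discretization: the upper bound in Theorem 1

Let $D(p)\in[0,1]^d$ be the expected purchase vector and let $R(p)=p\cdot D(p)$. Fix $\varepsilon\in(0,1)$ and an offset $o\in[0,\varepsilon)^d$, and let $\mathcal L=o+\varepsilon\mathbb Z_{\ge0}^d$. Coordinates above $1$ are posted as $1$, which does not change any buyer's optimal bundles. So $\mathcal L$ contains $O(\varepsilon^{-d})$ distinct actions. Define
$$\mathrm{LP}=\max\Big\{\sum_{p\in\mathcal L}\xi_pR(p):\ \xi\ge0,\ \sum_p\xi_p\le T,\ \sum_p\xi_pD_i(p)\le B\ \ \forall i\Big\}.$$

**Proposition 4.** $\mathrm{OPT}\le\mathrm{LP}+O(\varepsilon B)$.

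A grid cannot approximate demand, which may be discontinuous. We approximate the Lagrangian instead. The proof combines a price nudge, as in Nisan's lemma (see [12]), with sign-preserving integer vectors, as in [13].

*Proof.* For $w\in\mathbb R^d$, consider the signs of $w\cdot c$ over $c\in\{-1,0,1\}^d$. Each sign pattern that occurs defines a rational cone, so it is also realized by an integer vector $g(w)$. There are finitely many patterns, so we may assume $\|g(w)\|_\infty\le G$ for some $G=G(d)$. Put $C=1+(d+1)G$.

Take an optimal dual solution $\lambda\in\mathbb R^d_{\ge0}$, $\nu\ge0$. Then $\mathrm{LP}=T\nu+B\sum_i\lambda_i$, and $(p'-\lambda)\cdot D(p')\le\nu$ for all $p'\in\mathcal L$. Given $p\in[0,1]^d$, let $\bar p$ be $p$ rounded up to $\mathcal L$, and set
$$w=p-\lambda-C\varepsilon\mathbf 1,\qquad p'=\bar p-(d+1)\varepsilon\,g(w).$$
If $g_i(w)>0$ then $w_i>0$, so $p_i>C\varepsilon$. Hence $p'\ge0$ and $p'\in\mathcal L$. Also $w\le p'-\lambda$.

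Suppose a buyer purchases $a\in\{0,1\}^d$ at $p$ and $a'$ at $p'$, and let $c=a'-a$. Adding her two optimality conditions gives $(p'-p)\cdot c\le0$. If $w\cdot c<0$, then $g(w)\cdot c\le-1$, so $(p'-p)\cdot c\ge(d+1)\varepsilon-d\varepsilon>0$, a contradiction. Therefore $w\cdot a\le w\cdot a'$, and
$$w\cdot D(p)\le w\cdot D(p')\le(p'-\lambda)\cdot D(p')\le\nu .$$
Thus $R(p)\le\nu+(\lambda+C\varepsilon\mathbf 1)\cdot D(p)$ for every $p$. Summing over the rounds of any feasible policy gives $\mathrm{OPT}\le\mathrm{LP}+Cd\varepsilon B$. ∎

With $m$ actions and bounded rewards, the algorithm PrimalDualBwK of [1] earns at least
$$\mathrm{LP}-\tilde O\big(\sqrt{m\,\mathrm{LP}}+\mathrm{LP}\sqrt{m/B}+m\big).$$
Run it with budgets $B-1$, so that it never oversells. This costs $O(1)$. Since $\mathrm{LP}\le dB$, the choice $\varepsilon=B^{-1/(d+2)}$ proves the upper bound in Theorem 1.

## 3. Two tools for lower bounds

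The first tool is a standard change-of-measure argument (compare [15]). For a buyer distribution $\mu_x$, let $P_x(p)$ be the law of the purchase at $p$, and let $R_x(p)$ be the expected revenue.

**Lemma 5.** Let $\mu_0$ and finitely many alternatives $\mu_x$ be given, and put $\Delta(p)=\sup R_0-R_0(p)$. Suppose that $\sup R_x\ge\sup R_0+\varepsilon$ for every alternative, and that
$$\operatorname{avg}_x\mathrm{KL}\big(P_0(p)\,\|\,P_x(p)\big)\le a_0+a_1\Delta(p)\qquad\text{for all }p.$$
There is $c=c(d)>0$ with the following property. If $a_0B\le c$ and $a_0+a_1\le c\varepsilon^2$, then every algorithm has regret at least $c\min(\varepsilon B,1/a_1)-d\sqrt B$ on one of these distributions mixed with buyers who never buy.

*Proof.* Replace each buyer, with probability $1-B/T$, by one who never buys. Posting $p$ until a product sells out earns at least $(B-\sqrt B)R_x(p)$. So the regret is at least $r_x-d\sqrt B$, where
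$$r_x=\tfrac BT\,\mathbb E_x\sum_t\big(\sup R_x-R_x(p_t)\big).$$
If $a_1r_0\ge c$ we are done. Otherwise, by convexity and the chain rule, the average KL divergence from the transcript under $\mu_0$ to that under $\mu_x$ is at most $a_0B+a_1r_0\le2c$. The average total variation distance is then at most $\sqrt c$.

By Pinsker's inequality, $R_x(p)>R_0(p)+\varepsilon/2$ forces $\mathrm{KL}(P_0(p)\|P_x(p))\ge\varepsilon^2/(2d^2)$. Since $\Delta\le d$, for each $p$ this happens for at most a fraction $2d^3c$ of the alternatives. Let $Z_x$ be the fraction of rounds in which it happens for $x$. Then $\operatorname{avg}_x\mathbb E_xZ_x\le2d^3c+\sqrt c\le\frac12$ for small $c$. So some $x$ has $r_x\ge\varepsilon B/4$. ∎

The second tool lets us flatten a revenue function.

**Lemma 6.** There are an open ball $V\subset(0,\frac12)^d$ and a number $R_*$ with the following property. For every smooth $g\ge0$ compactly supported in $V$ and every sufficiently small $\gamma>0$, some unit-demand distribution has revenue at most $R_*+\gamma g$ everywhere, with equality on $V$.

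*Proof.* Let $v=\theta w$. Here $w$ is uniform on a tiny ball around $w^0=(\frac12,\frac14,\dots,\frac14)$. The independent scalar $\theta$ has density $1/(4\theta^2)$ on $[\frac14,1)$ and mass $\frac14$ at $1$.

Fix $w$ and $p$. Let $u(\theta)$ be the buyer's utility, and let $u'(\theta)$ be the coordinate $w_i$ of her chosen product, or $0$ if she buys nothing. She pays $\theta u'-u$. The mean payment is $u'(1)/4-u(\frac14)\le w_1/4$, with equality for all $p$ near $w^0/2$. So on some open ball $U$ around $w^0/2$, revenue equals its global maximum $R_*$ and the density of $v$ is bounded below.

Let $\Phi$ be smooth and compactly supported in $U$. Add $\gamma\,\partial_1\cdots\partial_d\sum_i\partial_i\Phi$ to the density of $v$. For small $\gamma$ the result is a probability distribution. The no-purchase probability changes by $\gamma\sum_i\partial_i\Phi(p)$. Demand is minus the gradient of expected utility, so the change in expected utility has the same derivative as $\gamma\Phi$ in direction $\mathbf 1$. Both vanish at high prices, so they are equal. Revenue therefore changes by $-\gamma\,p\cdot\nabla\Phi$.

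Choose a small ball $V$ and $\lambda>1$ such that $V/r\subset U$ for all $r\in[1,\lambda]$, and $V\cap\lambda V=\emptyset$. For $\Phi(p)=\int_1^\lambda g(rp)\,dr/r$ we have $-p\cdot\nabla\Phi=g(p)-g(\lambda p)$, which proves the claim. ∎

## 4. Hiding a bump in demand

As in [3], we want to raise revenue in a cube of side about $h$ around a secret point $x$, while changing no purchase probability elsewhere. The direct method moves only buyers whose $d$ thresholds all lie in that cube. It changes demand by $O(h^d)$, which is too little.

We will change demand by about $h^{\kappa_d}$. This is possible because very different buyer populations can have identical purchase distributions at every price.

### 4.1 Shoppers and signals

For now, a buyer is a finite menu of (bundle, value) pairs, one of which she must choose. Section 5 converts such buyers into normalized valuations.

Introduce variables $t_i$ and $\tau_i=t_i-1$, and write $t^A=\prod_{i\in A}t_i$ and $\tau^A=\prod_{i\in A}\tau_i$. The *signal* of a signed measure $\sigma$ on buyers records all its purchase probabilities:
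$$\operatorname{Sig}\sigma(p)=\sum_A\sigma\{\text{buyers choosing }A\text{ at }p\}\,t^A,\qquad p\in[0,1]^d.$$

A *shape* $(\alpha,K_1,K_2)$ consists of a default bundle $\alpha\subseteq[d]$ and two disjoint *aisles* $K_1,K_2\subseteq[d]$, which may be empty. Put $K=K_1\cup K_2$. The shape is *balanced* if the aisle sizes differ by at most one.

A *shopper* of this shape has parameters $y\in\mathbb R^K$ and $\eta\in\mathbb R$. She may revise her default in one aisle only. Formally, for $c=1,2$ her menu contains each $A$ with $A\triangle\alpha\subseteq K_c$, at value $y(A\cap K)+\eta\mathbf 1\{c=1\}$.

Write $z_i=y_i-p_i$ and $\alpha_i=\mathbf 1\{i\in\alpha\}$. Put $s_i=1$ on $K_1$ and $s_i=-1$ on $K_2$. The gain from being allowed to revise item $i$ is $r_i=z_i^+-\alpha_iz_i$. With $H$ the Heaviside function, a shopper's signal is, apart from ties,
$$X_1\,H\Big(\eta+\sum_{i\in K}s_ir_i\Big)+X_2\,(1-H)\Big(\eta+\sum_{i\in K}s_ir_i\Big),\qquad X_c=t^{\alpha\setminus K_c}\prod_{i\in K_c}t_i^{\mathbf 1\{z_i>0\}}.\tag{1}$$

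Fix smooth compactly supported cutoffs $\chi,\chi_0$ with values in $[0,1]$. The function $\chi$ equals $1$ on $[-1,2]$ and is supported in $[-2,3]$. The function $\chi_0$ is even and equals $1$ on $[-3d,3d]$. The *reservoir* $\rho$ is the finite measure with density $\chi_0(\eta)\prod_{i\in K}\chi(y_i)$ on every shape.

Fix also an even smooth function $b$ supported in $[-1,1]$, with $b(0)=1$ and $b'(\frac12)<0$. For $x\in[0,1]^d$ and $0<h<1$, define
$$\Phi_x(p)=h\prod_{i=1}^db\Big(\frac{p_i-x_i}h\Big),\qquad w_i(y_i)=1+\frac h{h^2+(y_i-x_i)^2},\qquad W_x=\prod_{i\in K}w_i(y_i).$$
Note that $1\le w_i\le2/h$, that $\int w_i\chi\asymp1$, and that $|w_i^{(j)}|\lesssim h^{-j}w_i$ for $j\le2$.

Say that a signal has *cost* $C$ if it equals $\operatorname{Sig}\sigma$ for a smooth signed density $\sigma$ on shoppers satisfying
$$\sigma\ge-C\rho,\qquad|\sigma|\le C\,W_x\,\rho,\qquad|\nabla\sigma|\le C\,W_x/h.\tag{2}$$
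Costs add under nonnegative linear combinations. The first inequality is the essential one, because its right side does not depend on $x$. The other two are used only in Section 7.

**Proposition 7.** For $d\ge2$, the signal $-\sum_i\tau_i\partial_i\Phi_x$ has cost $O(h^{-\kappa_d})$, uniformly in $x$.

The proof alternates two steps. We synthesize a signal with a signed density, and then add enough shoppers to make that density nonnegative. The added shoppers create unwanted signals, but each of these depends on only about half as many prices. We cancel them recursively.

### 4.2 Synthesizing signals

Let $\omega_i$ be the probability density proportional to $w_i\chi$. The *envelope* $\Lambda=\Lambda_{\alpha,K_1,K_2}$ is the density $\chi_0(\eta)\prod_{i\in K}\omega_i(y_i)$ on that one shape. On that shape, $\Lambda\asymp W_x\rho$ and $|\nabla\Lambda|\lesssim W_x/h$.

Call a smooth function $\varphi_i$ on $[-1,2]$ *tame* if $|\varphi_i|\lesssim1$ and $|\varphi_i^{(j)}|\lesssim h^{1-j}w_i$ for $j=1,2,3$. With $y_i\sim\omega_i$, the following functions of $p_i$ are tame:
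$$b\big((p_i-x_i)/h\big),\qquad\Pr(y_i>p_i)-\alpha_i,\qquad\mathbb E\,r_i .$$
Tameness is preserved by taking $\int_0^{p_i}$ and by multiplying by a fixed cutoff. Write $\partial_S=\prod_{i\in S}\partial_i$.

**Lemma 8.** Let both aisles be nonempty, let $k=|K|$ and $1\le\ell<k$, and let $\Phi=\prod_{i\in K}\varphi_i(p_i)$ with each $\varphi_i$ tame. There is a smooth density $\sigma$ on this shape with $|\sigma|\lesssim h^{-\ell-1}\Lambda$ and $|\nabla\sigma|\lesssim h^{-\ell-2}W_x$, such that
$$\operatorname{Sig}\sigma=(-1)^\ell\sum_{S\subseteq K_1,\,|S|=\ell}\tau^St^{\alpha\setminus S}\partial_S\Phi\;-\sum_{S\subseteq K_2,\,|S|=\ell}\tau^St^{\alpha\setminus S}\partial_S\Phi .\tag{3}$$

*Proof.* Cut off each $\varphi_i$ so that it is supported in $(-1,2)$ and unchanged near $[0,1]$. Let
$$L_i=s_i\partial_{y_i}^2-(1-2\alpha_i)\partial_{y_i}\partial_\eta .$$
For smooth $G$, the following hold in the sense of distributions:
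$$\begin{aligned}
L_i\big[t_i^{\mathbf 1\{z_i>0\}}G(\eta+s_ir_i)\big]&=t_i^{\alpha_i}\delta(z_i)G'(\eta)+s_i\tau_i\,\delta'(z_i)G(\eta),\\
L_i\big[G(\eta+s_ir_i)\big]&=\delta(z_i)G'(\eta).
\end{aligned}\tag{4}$$
To check the first line when $\alpha_i=0$, drop indices and write $L=s\,\partial_z(\partial_z-s\partial_\eta)$. This operator sends $\mathbf 1\{z<0\}G(\eta)$ to $\delta G'-s\delta'G$, and sends $\mathbf 1\{z>0\}G(\eta+sz)$ to $s\delta'G$.

When $\alpha_i=1$, we have $L=s\,\partial_z(\partial_z+s\partial_\eta)$. It sends $\mathbf 1\{z>0\}G(\eta)$ to $\delta G'+s\delta'G$, and sends $\mathbf 1\{z<0\}G(\eta-sz)$ to $-s\delta'G$. The second line of (4) is the case $t_i=1$.

Put $m=k-\ell$ and $\psi(\eta)=\frac{(-\eta)^{m-1}}{(m-1)!}\chi_1(\eta/h)$, where $\chi_1$ is a fixed cutoff supported in $[-1,1]$ and equal to $1$ near $0$. Then
$$\langle H^{(j)},\psi\rangle=\mathbf 1\{j=m\}\quad(j\ge1),\qquad|\psi^{(j)}|\lesssim h^{m-1-j}\quad(0\le j\le k+1).$$
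Define $\sigma=\big(\prod_{i\in K}L_i\big)[\Phi(y)\psi(\eta)]$. Integrate (1) against $\sigma$, move each $L_i$ across by parts, and apply (4) one coordinate at a time. To justify this, replace $H$ by smooth approximations and pass to the limit.

Pairing $\delta'(z_i)$ with $\Phi$ gives $-\partial_i\Phi$. So the first term of (1) contributes
$$\sum_{S\subseteq K_1}(-1)^{|S|}\tau^St^{\alpha\setminus S}\,\partial_S\Phi(p)\,\langle H^{(k-|S|)},\psi\rangle .$$
The second term contributes the same sum over $S\subseteq K_2$, with $(-1)^{|S|}$ replaced by $-1$. Both aisles are nonempty, so $k-|S|\ge1$ in every term. Only $|S|=\ell$ survives, which gives (3).

Finally, $\sigma$ is a signed sum over $Z\subseteq K$ of the terms $\psi^{(|Z|)}\prod_{i\in Z}\varphi_i'\prod_{i\in K\setminus Z}\varphi_i''$. Each is
$$O\big(h^{m-1-|Z|}\,h^{-(k-|Z|)}\,W_x\big)=O(h^{-\ell-1}W_x)$$
and is supported where $\chi=\chi_0=1$. One more derivative costs a factor $O(1/h)$. ∎

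An *elementary signal of order $k$* has the form
$$\pm\,t^\beta\,\tau^{J\setminus\{j\}}\prod_{i\in J}\varphi_i(p_i),$$
where $|J|=k$, $j\in J$, the set $\beta$ is disjoint from $J\setminus\{j\}$, and each $\varphi_i$ is tame.

**Lemma 9.** An elementary signal of order $k\ge3$ is a signed sum of $O(1)$ signals of the form (3), with $\ell=2$, on balanced shapes with $K=J$.

*Proof.* Name two elements of $J\setminus\{j\}$ as $1$ and $2$, and let $J'=J\setminus\{1,2,j\}$. Split $J$ into balanced aisles with $1,2\in K_1$ and $j\in K_2$. Form $\Phi$ from $\prod_i\varphi_i$ by replacing $\varphi_1$ and $\varphi_2$ with their antiderivatives.

Sum (3) over the defaults $\alpha=\beta\cup E$ for $E\subseteq J'$, with signs $(-1)^{|J'\setminus E|}$. If $S$ contains some $i\in J'$, its term does not depend on $\alpha_i$ and cancels. The only pair that avoids $J'$ and lies in one aisle is $S=\{1,2\}$. Its terms sum to $t^\beta\tau^{J'}\tau_1\tau_2\,\partial_1\partial_2\Phi$, as required. ∎

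### 4.3 Envelopes have half the order

**Lemma 10.** For a balanced shape with $|K|=k$, each of $\pm\operatorname{Sig}\Lambda$ is the sum of a signal of cost $O(h^{-3})$ and $O(1)$ bounded multiples of elementary signals. The orders of these elementary signals lie between $4$ and $\lceil k/2\rceil+1$.

*Proof.* Let $\Gamma=\sum_{j\in K}s_jr_j$ and $L_0=\frac12\int\chi_0$. On the support of $\Lambda$ we have $|\Gamma|\le3d$. So integrating (1) over $\eta$ gives an expression that is *linear* in $\Gamma$:
$$\operatorname{Sig}\Lambda=\mathbb E\big[X_1(L_0+\Gamma)+X_2(L_0-\Gamma)\big].$$
Here the $y_i\sim\omega_i$ are independent. With $e_i=\tau_i(\mathbf 1\{z_i>0\}-\alpha_i)$, we have $X_c=\sum_{S\subseteq K_c}t^{\alpha\setminus S}\prod_{i\in S}e_i$. Hence $\operatorname{Sig}\Lambda$ is a sum of terms
$$L_0\,t^{\alpha\setminus S}\,\mathbb E\prod_{i\in S}e_i\qquad\text{and}\qquad\pm\,t^{\alpha\setminus S}\,\mathbb E\Big[r_j\prod_{i\in S}e_i\Big],$$
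where $S$ lies in one aisle and $j\in K$. Define the *support* $J$ of such a term to be $S$ or $S\cup\{j\}$, respectively. Then $|J|\le\lceil k/2\rceil+1$.

Consider a term with $|J|\ge4$. By independence, its expectation factors into tame functions. (Note that $e_jr_j=\pm\tau_jr_j$.) If $J\ne S$, the term is elementary. If $J=S$, expand one factor $\tau_j=t_j-1$ to obtain multiples of two elementary signals.

Now consider $|J|\le3$. The expansion above is valid for every shape. For $J'\subseteq K$, the terms with support inside $J'$ sum to $\operatorname{Sig}\Lambda_{\alpha,K_1\cap J',K_2\cap J'}$. By Möbius inversion, the terms with support exactly $J$ sum to a signed combination of these signals over $J'\subseteq J$. Each envelope involved has at most three factors $\omega_i$, so it is $O(h^{-3})\rho$. The combination therefore has cost $O(h^{-3})$ with either sign. ∎

### 4.4 Proof of Proposition 7

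We show by induction on $m$ that $\pm\operatorname{Sig}\Lambda$ has cost $O(h^{-3(m+1)})$ for every balanced shape with $|K|\le2^m+2$. For $m=0$ this holds because $\Lambda\lesssim h^{-3}\rho$.

For $m\ge1$, Lemma 10 leaves only elementary signals of order at most $2^{m-1}+2$. By Lemmas 8 and 9, each equals $\operatorname{Sig}\sigma$ with $|\sigma|\le Ch^{-3}\sum\Lambda'$. The sum runs over $O(1)$ envelopes covered by the induction hypothesis. Write
$$\operatorname{Sig}\sigma=\operatorname{Sig}\Big(\sigma+Ch^{-3}\sum\Lambda'\Big)+Ch^{-3}\sum\big(-\operatorname{Sig}\Lambda'\big).\tag{5}$$
The density in the first term is nonnegative, so that term has cost $O(h^{-3})$. The second term has cost $O(h^{-3}h^{-3m})$. This completes the induction.

Now apply Lemma 8 with $\ell=1$, $\alpha=\emptyset$, a balanced split of $[d]$, and $\Phi=\Phi_x/h$. After multiplying by $h$, we obtain the desired signal from a density with $|\sigma|\lesssim h^{-1}\Lambda$. Decomposing it as in (5), with $m=\lceil\log_2d\rceil$, gives cost $O(h^{-1-3(m+1)})=O(h^{-\kappa_d})$. ∎

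Let $\sigma_x$ denote the density given by Proposition 7. It changes the probability of $\{i\}$ by $-\partial_i\Phi_x$, changes that of $\emptyset$ by $\sum_i\partial_i\Phi_x$, and changes nothing else. In particular it has total mass zero.

## 5. The lower bound in Theorem 1

**The base distribution.** A shopper's choice depends on $y$ and $p$ only through $y-p$. So the revenue $R_\rho$ of the reservoir is smooth.

Take $V$ from Lemma 6 and a cutoff $\vartheta$ supported in $V$, with $0\le\vartheta\le1$ and $\vartheta=1$ on a cube $Q$. Apply Lemma 6 with $g=\vartheta\cdot(\max R_\rho-R_\rho)$. Add $\gamma\rho$ to the resulting distribution and normalize. Call the result $\mu_0$.

Every $p\in Q$ maximizes $R_0$. Every bundle has probability $\gtrsim1$ at every price, because shoppers with two empty aisles always buy their default.

**The alternatives.** Write $\kappa=\kappa_d$. Let $x$ range over $\asymp h^{-d}$ points whose cubes $x+[-h,h]^d$ are disjoint and lie in $Q$. For a small constant $c_1$, the first inequality in (2) shows that
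$$\mu_x=\mu_0+c_1h^\kappa\sigma_x$$
is a probability distribution.

At $p=x+\frac h2e_1$, revenue rises by $-c_1h^\kappa p_1b'(\frac12)\asymp h^\kappa$. The divergence $\mathrm{KL}(P_0(p)\|P_x(p))$ is $O(h^{2\kappa})$ in the cube of $x$ and zero elsewhere. So we may take
$$\varepsilon\asymp h^\kappa,\qquad a_0\asymp h^{2\kappa+d},\qquad a_1=0$$
in Lemma 5.

**Normalizing the valuations.** Replace each menu $\{(A,u_A)\}$ by the valuation
$$v(S)=\tfrac12\max_A\big(u_A-|A\setminus S|\big)-\tfrac12\max_A\big(u_A-|A|\big).$$
Then $v(\emptyset)=0$ and all marginal values lie in $[0,\frac12]$. At prices $p$, an optimal purchase is $\{i\in A:p_i\le\frac12\}$, where $A$ is the menu choice at prices $\min(2p,\mathbf 1)$. Let the buyer make this purchase.

The new observation is a function of the old observation at $\min(2p,\mathbf 1)$, so the KL bound persists. The new revenue is at most half the old revenue, with equality when $p\le\frac12\mathbf 1$. So every $\sup R_x$ is exactly halved.

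Finally, take $h$ to be a small constant times $B^{-1/(d+2\kappa)}$. Lemma 5 gives regret $\gtrsim B^{1-\kappa/(d+2\kappa)}$, since this exponent exceeds $\frac12$. ∎

## 6. The upper bound in Theorem 2

We adapt the idea in [9] of learning a distribution function through its heavy dyadic boxes. Limited supply adds a difficulty: when $B\ll T$, both the estimation error and the sales made while exploring must scale with $B$.

Let $\varepsilon=B^{-1/4}$, and choose the offset of $\mathcal L$ uniformly at random. Almost surely, ties have probability zero at all lattice prices. Let $s(p)=\sum_iD_i(p)$. Using $\tilde O(\varepsilon T)$ rounds and $\tilde O(\varepsilon B)$ sales, we will find estimates $\hat D\ge0$ with
$$|\hat D_i(p)-D_i(p)|\lesssim\varepsilon\,\big(s(p)+B/T\big)\qquad\text{for all }i\text{ and all }p\in\mathcal L.\tag{6}$$
By Chernoff bounds, all concentration statements below hold together with probability $1-O(1/T)$. The failure event costs $O(1)$ regret.

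**Step 1: price floors.** Offer each product $j$ alone at each of its $O(1/\varepsilon)$ lattice prices $q$. Stop after $k=C\log T$ sales or $kT/B$ rounds. Then $u_j(q)=k/(\text{rounds used})$ is within a constant factor of $\max\{\Pr(v_j>q),B/T\}$. For withheld prices set $u_j=B/T$.

For each of the $O(\log T)$ levels $\theta=2^aB/T\le2$, $a\ge0$, let $\ell_j^\theta$ be the lowest lattice price with $u_j\le\theta$. Every $p\ge\ell^\theta$ has $s(p)\lesssim\theta$. Conversely, $s(p)\ge\Pr(v_j>p_j)$ for each $j$. So every $p\in\mathcal L$ satisfies $p\ge\ell^\theta$ for some $\theta\lesssim s(p)+B/T$.

It therefore suffices, for each $\theta$ and $i$, to learn $D_i$ on $\{p\ge\ell^\theta\}$ to accuracy $\varepsilon\theta$, using only prices in that set.

**Step 2: heavy boxes.** Fix $\theta$ and $i$, and write $\ell=\ell^\theta$. Define
$$Y_i=(v_i-\ell_i)/\varepsilon,\qquad Y_j=(v_j-\ell_j)/\varepsilon-Y_i\quad(j\ne i).$$
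Define integers $n_i,n_j$ from $p$ by the same formulas. The buyer purchases $i$ exactly when
$$Y_i>n_i\quad\text{and}\quad Y_j<n_j\ \text{ for all }j\ne i.\tag{7}$$
Prices $p\ge\ell$ let us sample this event whenever $n_i\ge0$ and $-n_i\le n_j\le\infty$. Its probability is $O(\theta)$.

Take a power of two $N=O(1/\varepsilon)$ that bounds all $|Y_j|$. A *box* is a set $I\times\prod_{j\ne i}J_j$ in $Y$-space. Here $I\subseteq[0,N]$ is a dyadic interval, and each $J_j$ is either $\mathbb R$ or a dyadic interval in $[-\min I,N]$. Dyadic intervals have integer endpoints.

The probability of a box is a signed sum of at most $2^d$ probabilities of events (7) that we can sample. So it can be estimated to within $\zeta$ in $\tilde O(\theta/\zeta^2)$ rounds. We take $\zeta=c\,\varepsilon\theta/\log^dN$.

For each $I$, and each choice of which $J_j$ equal $\mathbb R$, there are $O(\log^{d-1}N)$ maximal boxes. Estimate all $\tilde O(1/\varepsilon)$ of these. Whenever an estimate exceeds $2\zeta$, *expand* that box: estimate every box obtained by halving one dyadic $J_j$, and recurse.

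Each expanded box has probability above $\zeta$. Each point lies in $O(\log^dN)$ boxes, and all boxes lie in $\{Y_i\ge0\}$. So only $\tilde O(\theta/\zeta)=\tilde O(1/\varepsilon)$ boxes are expanded. A box that is never estimated lies inside an estimated box that was not expanded. Its probability is at most $3\zeta$, and we estimate it by $0$.

In (7), write $\mathbf 1\{Y_j<n_j\}=1-\mathbf 1\{Y_j>n_j\}$, and split $[n_i,N]$ and each $[n_j,N]$ into dyadic intervals. The resulting sets are boxes, because $n_j\ge-n_i\ge-\min I$. So $D_i(p)$ is a signed sum of $O(\log^dN)$ box probabilities, and we obtain it to within $\varepsilon\theta$.

This step uses $\tilde O(\varepsilon^{-3}/\theta)\le\tilde O(\varepsilon T)$ rounds and $\tilde O(\varepsilon^{-3})=\tilde O(\varepsilon B)$ sales. Clipping the estimates at zero gives (6).

**Step 3: selling.** Choose $\delta=\varepsilon\log^CT$ so that exploration uses at most $\delta T$ rounds and $\delta B$ sales. If $\delta>1/10$, the theorem follows from $\mathrm{OPT}\le dB$.

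Otherwise solve the LP of Section 2 with $\hat D$ in place of $D$, obtaining $\hat\xi$. By (6), for large $B$, any $\xi$ feasible for either LP has $\sum_p\xi_ps(p)=O(B)$. For such $\xi$, the two objectives and the two sets of constraints differ by $O(\varepsilon B)$. So $\hat\xi$ has true revenue at least $\mathrm{LP}-O(\varepsilon B)$, and consumes at most $(1+O(\varepsilon))B$ of each product.

In each remaining round, post $p$ with probability $(1-2\delta)\hat\xi_p/T$, and otherwise withhold everything. With high probability no product sells out. By Proposition 4, the regret is $O(\delta B)=\tilde O(B^{3/4})$. ∎

**Bundle prices.** Treat the $2^d-1$ nonempty bundles as the options of a unit-demand buyer, and rescale values by $1/d$. In Proposition 4, option $A$ receives the shadow cost $\sum_{i\in A}\lambda_i$. At most $dB$ purchases can occur, so the error terms there and in Step 3 remain $O(\varepsilon B)$. The rest of the proof is unchanged.

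## 7. The exponent 3/4 cannot be improved

We now build alternatives that are nearly invisible at optimal prices and only faintly visible elsewhere. The tool is ridge regression applied to the dyadic factorization familiar from discrepancy theory [14]. For $f\in\mathbb R^N$, write $\|f\|^2=\frac1N\sum_xf_x^2$.

### 7.1 Masking

Fix a bounded subset of a Euclidean space, or a finite disjoint union of such sets. Fix also a finite list of linear forms. A *listed polyhedron* is a set defined by inequalities $\ell\le a$, with $\ell$ in the list and $a\in\mathbb R$ arbitrary.

**Lemma 11.** Let $\nu_1,\dots,\nu_N$ be signed measures on this set, each of total variation at most $W$. Let $\xi\in(0,\frac12)$, and suppose $|\nu_x|\{a\le\ell\le a+\xi\}\le e$ for all $x$, all $a$ and all listed $\ell$. For every $\lambda>0$ there is an $N\times N$ matrix $M$ of operator norm at most $1$ such that $|(I-M)_{xx'}|\le1/(\lambda N)$ and, for every listed polyhedron $Q$,
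$$\big\|M\,(\nu_x(Q))_x\big\|\lesssim W\sqrt\lambda\,\log^{O(1)}(1/\xi)+e .$$

*Proof.* Rounding the offsets of $Q$ to multiples of $\xi$ changes each $\nu_x(Q)$ by $O(e)$. A *cell* constrains each listed form to an interval $\xi2^j(m,m+1]$, with $j\ge0$, $m\in\mathbb Z$ and $\xi2^j=O(1)$. For some $L=\log^{O(1)}(1/\xi)$, each point lies in at most $L$ cells, and each rounded polyhedron is a disjoint union of at most $L$ cells.

Let $F$ be the matrix with entries $\nu_x(\text{cell})/(WL)$. Its rows have Euclidean norm at most $1$. We have $(\nu_x(Q))_x=Fu+O(e)$ entrywise, for a vector $u$ with $|u|_2\le WL^{3/2}$. Set
$$M=\big(I+FF^\top/(\lambda N)\big)^{-1}=I-F\big(F^\top F+\lambda NI\big)^{-1}F^\top .$$
The first form bounds the operator norm, and the second bounds the entries of $I-M$. If $s$ is a singular value of $F$, the corresponding singular value of $MF$ is $s/(1+s^2/(\lambda N))\le\sqrt{\lambda N}$. Hence $\|MFu\|\le\sqrt\lambda\,|u|_2$. ∎

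### 7.2 Proof of Theorem 3

Lemma 5 applies to this problem with $B=T$, by the same proof. Put $k=d-1$ and $s=\sum_ip_i$. Let $U_a$ be uniform on the simplex $\{v\ge0:\sum_iv_i=a\}$, so that $U_a\{v\ge p\}=(1-s/a)_+^k$. For a small constant $\gamma$, take
$$\mu_0=(\tfrac12-\gamma)\delta_0+\tfrac12U_1+\gamma U_{1/d}.$$

The function $s(1-s)_+^k$ has a unique, nondegenerate maximum at $s=1/d$. Since $k\ge2$, the profit objective is maximized under $\mu_0$ on the hyperplane $s=1/d$, and
$$\Delta(p)\gtrsim(1-ds)_+^j$$
with $j=2$. For the Lipschitz objective $g=(1-C|s-1/d|)_+$ with $C$ large, the same holds with $j=1$. In both cases the hypothesis on $d$ says that $k>j$.

Partition the support of $U_{1/d}$ by the standard regular subdivision into $N$ simplices of equal volume and diameter $\asymp\varepsilon^2$. Let $\nu_x$ be uniform on the $x$-th simplex, so that $\operatorname{avg}_x\nu_x=U_{1/d}$. Apply Lemma 11 to the forms $-v_i$, with $\lambda=\varepsilon/\gamma$ and $\xi=\varepsilon^3$. Then $W=1$ and $e=O(\varepsilon)$. Define
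$$\mu_x=\mu_0+\varepsilon\sum_{x'}M_{xx'}(\nu_{x'}-\delta_0).$$
The entry bound gives $\varepsilon\sum_{x'}|(I-M)_{xx'}|\,\nu_{x'}\le\gamma U_{1/d}$. So $\mu_x$ is a probability distribution.

Let $f_p=(\nu_x\{v\ge p\})_x$. At $p=0$ there is no information. At $p\ne0$ the trade probability changes by $\varepsilon(Mf_p)_x$.

If $p$ is the coordinatewise minimum of simplex $x$, then $(Mf_p)_x\ge1-O(\varepsilon^{2k}/\lambda)\ge\frac12$ and $\Delta(p)=O(\varepsilon^2)$. So the optimum rises by $\gtrsim\varepsilon$.

Whenever $p\ne0$ and $f_p\ne0$, the trade probabilities are bounded away from $0$ and $1$. Also $\|Mf_p\|^2\le\|f_p\|^2\le(1-ds)_+^k$, and $\|Mf_p\|^2=\tilde O(\varepsilon)$ by Lemma 11. Therefore
$$\operatorname{avg}_x\mathrm{KL}\lesssim\varepsilon^2\min\big\{(1-ds)_+^k,\ \tilde O(\varepsilon)\big\}\le\tilde O(\varepsilon^{3-j/k})\,\Delta(p).$$
Lemma 5 with $a_0=0$ and $\varepsilon=T^{-k/(4k-j)}$ gives regret $\tilde\Omega(T^{(3k-j)/(4k-j)})$. ∎

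### 7.3 The lower bound in Theorem 2

Use $2^n$ of the products, indexed by subsets $A\subseteq[n]$, and make the others worthless. We embed the construction of Section 4 for $n$ items. Write $\kappa=\kappa_n$, and assume $n/2>3\kappa+5$.

**Embedding.** Take $V$ from Lemma 6 in dimension $2^n$. Shrink it and label the products so that its centre $q^0$ has $q^0_{\{1\}}>q^0_\emptyset$. Define
$$q(p)_A=q^0_A+\delta\,p(A),\qquad\Pi=q([0,1]^n).$$

Give each shopper an independent bonus $\zeta$ with a fixed smooth density supported on $[Z,Z+1]$. Turn her into a unit-demand buyer as follows. A menu entry $(A,u)$ gives product $A$ the value $q^0_A+\delta(u+\zeta)$. If $A$ appears twice, use the larger value. She never buys a product outside her menu.

Choose the constant $Z$ large, and then the constant $\delta$ small. Then all values lie in $(0,\frac12)$ and $\Pi\subset V$. At prices $q(p)$, she buys the product that names her original choice at $p$. We keep the names $\rho$ and $\sigma_x$ for the resulting densities.

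**A derivative formula.** Let $\sigma$ be a smooth compactly supported density in $\omega=(y,\eta,\zeta)$. A given menu entry is chosen on a polyhedron $\{\ell_k(\omega)\le a_k(q)\ \forall k\}$, with $a_k$ affine in $q$.

The coefficient vectors of the menu entries and of not buying are, up to the factor $\delta$, distinct vertices of a cube. No three such vertices are collinear, so the $\ell_k$ are pairwise non-parallel.

Fix $k$ and a vector $u$ with $\ell_k(u)=1$. The derivative of the polyhedron's mass in $a_k$ is an integral of $\sigma$ over a facet $F_k$. By the fundamental theorem of calculus along $u$, it equals
$$-\int_{F_k+\mathbb R_{\ge0}u}\partial_u\sigma .\tag{8}$$
The domain in (8) is a polyhedron whose offsets are affine in $q$. Its normals are $-\ell_k$ and $\ell_j-\ell_j(u)\ell_k$ for $j\ne k$. These are nonzero and belong to a fixed finite list. In particular, purchase probabilities have Lipschitz gradients in $q$.

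**The base distribution.** Add to $\rho$ a unit mass of buyers who never buy. For each product, also add a unit mass of buyers who want only that product, at value $0.9$. Call this measure $\rho'$ and its revenue $R'$. The added buyers give probability $\gtrsim1$ to every outcome that a shopper can choose.

By (8), $\nabla R'$ is Lipschitz on $V$. Moving $q$ parallel to $\Pi$ only translates $(y,\zeta)$, so $R'$ and $\nabla R'$ are smooth along $\Pi$. Let $\pi$ be orthogonal projection onto the affine hull of $\Pi$, and define on $V$
$$\bar R(q)=R'(\pi q)+\nabla R'(\pi q)\cdot(q-\pi q)+C|q-\pi q|^2 .$$
This function is smooth, and $\bar R\ge R'+|q-\pi q|^2$ for large $C$.

Take a cutoff $\vartheta$ supported in $V\cap\pi^{-1}(\Pi)$, with $0\le\vartheta\le1$ and $\vartheta=1$ on $q([\frac14,\frac34]^n)$. Put $g=\vartheta\cdot(C'-\bar R)$ with $C'$ large. Then $g\ge0$ and
$$R'+g\le C'-(1-\vartheta)-\vartheta\operatorname{dist}(q,\Pi)^2,$$
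and $R'+g=C'$ on $q([\frac14,\frac34]^n)$. Apply Lemma 6, add $\gamma\rho'$, and normalize to obtain $\mu_0$. Then $\Delta=0$ on $q([\frac14,\frac34]^n)$, and $\Delta(q)\gtrsim\operatorname{dist}(q,\Pi)^2$ everywhere.

**The alternatives.** Let $x$ range over a grid of spacing $3h$ in $[\frac13,\frac23]^n$, so that $N\asymp h^{-n}$. Averaging each $w_i$ over its grid gives $\operatorname{avg}_xW_x\lesssim1$. By (2), $\operatorname{avg}_x|\sigma_x|\lesssim h^{-\kappa}\rho$.

Let $\nu_x$ consist of the densities $\partial_u\sigma_x$ in (8), placed on a disjoint union over shapes and directions $u$. By (2), their total variation is $O(h^{-\kappa-1})$ and their supremum is $O(h^{-\kappa-1-n})$. Set
$$\varepsilon=h^{n/2},\qquad\lambda=\varepsilon h^{-\kappa-1},\qquad\xi=h^{\kappa+1+2n}.$$
Apply Lemma 11, with $e=O(h^n)$, and define
$$\mu_x=\mu_0+\varepsilon\sum_{x'}M_{xx'}\sigma_{x'} .$$
The perturbation has mass zero. Its negative part is $O(\varepsilon h^{-\kappa}+\varepsilon h^{-\kappa}/\lambda)\rho=o(1)\rho$. So $\mu_x$ is a probability distribution for small $h$.

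At $q(x+\frac h2e_1)$, only $\sigma_x$ has a nonzero signal. It moves a constant amount of probability from product $\emptyset$ to the more expensive product $\{1\}$. Since $M_{xx}\ge1-1/(\lambda N)\ge\frac12$, the optimum rises by $\gtrsim\varepsilon$.

For a product $A$, let $f_q=(\sigma_x\{\text{buy }A\text{ at }q\})_x$. Let $q'$ be the point of $\Pi$ nearest to $q$. The vector $f_{q'}$ has at most one nonzero entry, which is $O(1)$. So $\|Mf_{q'}\|^2\lesssim h^n$. Integrate (8) along the segment from $q'$ to $q$ and apply Lemma 11, bounding its logarithmic factor by $1/h$. This gives
$$\|Mf_q\|^2\lesssim h^n+h^{-2\kappa-4}\lambda\,|q-q'|^2 .$$
Every outcome whose probability changes has probability $\gtrsim1$. Hence
$$\operatorname{avg}_x\mathrm{KL}\big(P_0(q)\,\|\,P_x(q)\big)\lesssim h^{2n}+\varepsilon^3h^{-3\kappa-5}\Delta(q).$$
Both coefficients are $o(\varepsilon^2)$, because $n/2>3\kappa+5$. Take $h$ to be a small constant times $B^{-1/(2n)}$. Lemma 5 gives regret
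$$\gtrsim\min\big(\varepsilon B,\ \varepsilon^{-3}h^{3\kappa+5}\big)\asymp B^{\frac34-\frac{3\kappa+5}{2n}} .$$
This exponent exceeds $\frac12$, so the term $d\sqrt B$ is negligible. ∎
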